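\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of blowup for periodic gCLM]{The Periodic Generalized Constantin--Lax--Majda Equation:\\ A Short Proof of Blowup from Noncritical Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hou, Qin, and Song proved that each of their focusing or finite-period profiles
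for the generalized Constantin--Lax--Majda equation with $0<a<1$ is the
asymptotic shape of a smooth periodic blowup solution. We give one short proof
for both geometries. It uses fixed scaling rates and a single Sobolev norm, and
it needs no normalization at the origin, no conormal calculus, and no moving
cutoff. The resolvent of the linearized operator recovers the derivative lost by
the nonlinearity. We also derive their inverse-vorticity criterion from one
differential inequality, with integrability assumed only near the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns odd solutions of the generalized Constantin--Lax--Majda
(gCLM) equation
\begin{equation}\label{eq:pde}
 \omega_t+au\omega_y=u_y\omega,\qquad u_y=H_\T\omega,\qquad u(0,t)=0,
 \qquad y\in\T=\R/(2\pi\mathbb Z),
\end{equation}
where $0<a<1$ and $H_\T$ is the periodic Hilbert transform. Hou, Qin, and Song
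constructed self-similar profiles for \eqref{eq:pde} in \cite{HQS1}. In
\cite[Theorem~1.2]{HQS2} they showed that every noncritical one is attained by
a smooth periodic solution. Their proof consists of two long constructions, one
for each geometry of the profile. We prove the full theorem by one short
argument. As in \cite{HQS2}, the profiles are the input. No lemma of \cite{HQS2}
is used.

\subsection{Smooth periodic singularity formation}

A profile is an odd solution of
\[
 (\bar c_lx+a\bar U)\bar\Omega'=(\bar c_\omega+\bar U')\bar\Omega,
 \qquad \bar U(0)=0,\qquad \bar c_\omega<0,
\]
in which $\bar U'$ is the Hilbert transform of $\bar\Omega$. It is
\emph{focusing} if it is defined on $\R$ and $\bar c_l>0$. It is
\emph{finite-period} if it has period $2\bar L<\infty$ and $\bar c_l=0$.
These are the \emph{noncritical} profiles. We remove the constants by setting
$\gamma=-\bar c_l/\bar c_\omega$ and
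\begin{equation}\label{eq:W}
 W(x)=-\frac{\bar\Omega(x)}{\bar c_\omega}\quad\text{(focusing)},\qquad
 W(x)=-\frac{\bar\Omega(\bar Lx/\pi)}{\bar c_\omega}\quad\text{(finite-period)}.
\end{equation}
The parameter bounds of \cite{HQS1} are
\[
 a_{\rm foc}=\frac{17+16\log2}{53-16\log2},\qquad
 a_{\rm per}=\frac{64}{176-9\pi^2}.
\]

\begin{theorem}[Blowup from noncritical profiles]\label{thm:main}
Let $0<a<1$, and let $W$ come from any noncritical profile of \cite{HQS1}.
Then \eqref{eq:pde} has a smooth odd solution with maximal time $T=1$ such that
\[
 (T-t)\|\omega(t)\|_\infty\longrightarrow\|W\|_\infty\qquad(t\uparrow T),
\]
and the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the focusing case, with $\lambda(t)=\lambda_0(T-t)^\gamma$ for some
$\lambda_0>0$,
\[
 (T-t)\,\omega(\lambda(t)x,t)\longrightarrow W(x)\quad\text{in }C^4_{\rm loc}(\R).
\]
\item In the finite-period case, $(T-t)\,\omega(\cdot,t)\to W$ in $C^1(\T)$.
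\end{enumerate}
Alternative \textup{(i)} occurs for every $a\in(0,a_{\rm foc}]$, and
\textup{(ii)} for every $a\in[a_{\rm per},1)$. For $a=1/2$ there is an explicit
profile with $\gamma=1/3$.
\end{theorem}

\begin{proof}
The function $W$ satisfies Assumption~\ref{ass:profile}. Apply
Theorem~\ref{thm:selection}, with $k=5$ in the focusing case. The norm in that
theorem dominates the $C^4(\R)$ norm in the focusing case and the $C^1(\T)$ norm
in the finite-period case. All three limits follow, and the first shows that
$T=1$ is maximal. By \cite[Theorems~1.2 and~1.3]{HQS1}, a focusing profile
exists for $a\le a_{\rm foc}$ and a finite-period profile for $a\ge a_{\rm per}$.
For $a=1/2$ and $\gamma=1/3$, substitution shows that
\[
 W=-\frac{16x}{3(1+x^2)^2},\qquad\text{with velocity}\quad V=\frac{8x}{3(1+x^2)},
\]
satisfies Assumption~\ref{ass:profile}. This is the profile of
\cite{Chen20,LSS}.
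\end{proof}

In \cite{HQS2} the focusing scale is normalized to be
$(-6\omega_y(0,t)/\omega_{yyy}(0,t))^{1/2}$. Since
$\bar\Omega=-x+x^3+O(x^5)$, the limit in (i) shows that its ratio to
$\lambda(t)$ tends to one. Thus (i) holds for that scale as well.

Our second statement contains \cite[Theorem~1.1]{HQS2}, where strict negativity
and integrability of $|\omega_0|^{-a}$ are assumed on all of $(0,\pi)$.

\begin{theorem}[A local inverse-vorticity criterion]\label{thm:inverse}
Let $0<a<1$, and let $\omega_0\in C^\infty(\T)$ be odd and nonpositive on
$(0,\pi)$. Suppose that, for some $\ell\in(0,\pi]$,
\[
 F_0=\int_0^\ell(\ell-y)|\omega_0(y)|^{-a}\dd y<\infty .
\]
Then the lifespan satisfies $T_*\le C(a,\ell)F_0^{1/a}$, and
$\limsup_{t\uparrow T_*}\|\omega(t)\|_\infty=\infty$. This applies whenever
$\omega_0'(0)<0$, and in particular to $\omega_0=-\sin y$.
\end{theorem}

The paper \cite{HQS2} also proves a computer-assisted theorem at a critical
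parameter and a global well-posedness theorem. We do not reprove these two results.

\subsection{Proof strategy}

We fix the blowup time and the scaling rates in advance. Time translation and
dilation are then among finitely many nondecaying modes, all of which are
removed by the choice of data. No derivative of the perturbation has to vanish
at the origin, so there are no cancellations to track in the nonlocal terms.

The perturbation is measured in one Hilbert space. On the line it is $H^k$.
On the circle the profile vanishes at $\pm\pi$ to some order $p>1$. Transport
damps $s$ derivatives at the origin if $s>3/2$, and at $\pm\pi$ if $s<p+1/2$.
This range is not empty, and we realize such an $s$ by two derivatives and a mild
power weight. In both cases the linearized operator is dissipative up to a compact
form. All compactness comes from dominated convergence and one
Hilbert--Schmidt kernel.

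The nonlinearity contains a transport term, which loses a derivative. Its
velocity is a multiple of the background velocity, with a factor that acts
boundedly on our space. Hence the resolvent $R$ of the linearized operator gains
this derivative back. Duhamel's formula for $Rh$ and the energy inequality for the
perturbation $h$ then close each other. Finally, in the focusing case a solution
supported in a short arc solves the equation on the line, up to a smooth convolution
kernel. The effect of this kernel decays exponentially in similarity time, so the
profile is cut off only in the initial datum.

\subsection{Related work}

The models with $a=0$, $a=1$, and general $a$ come from \cite{CLM}, \cite{DG},
and \cite{OSW}. Self-similar blowup near special values of $a$ was established in
\cite{EJ,EGM,CHH,Chen20,Chen21}. Huang, Qin, Wang, and Wei \cite{HQWW} found
whole-line profiles for all $a\le1$, and the focusing profiles of \cite{HQS1}
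belong to their family.

Our overall plan is not new. One proves dissipativity modulo a compact operator
and removes the unstable modes by a finite-dimensional choice of data. For fluid
equations this plan appears in \cite{MRRS,EP,Chen26,SWZZ}, and the retraction
argument goes back to Wa\.zewski \cite{Waz}. The closest works are \cite{HQS2}
and the paper of Huang and Li \cite{HL}. The latter obtains blowup from
$C_c^\infty$ data on the line for all $a\le1$. It treats expanding and
non-expanding profiles separately, and for non-expanding ones it uses
time-dependent rates and weights singular at the origin. Periodization and
finite-period profiles do not arise there.

We take from \cite{HQS2} the observation that the Hilbert term has a compact
symmetric part. A weight that decreases along the outgoing flow is used in both
\cite{HQS2} and \cite{HL}. Pairing Duhamel's formula in a weak norm with an energy
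estimate in a strong norm is also a known device; see \cite{Zum} and \cite{HQS2}.
Our weak norm $\|Rh\|$ is the extrapolation norm of \cite[Section~II.5]{EN}. The
contribution here is a choice of variables and norms in which these tools treat
both geometries at once, with elementary estimates. The transported measure
and the H\"older-type argument behind Theorem~\ref{thm:inverse} are due to
\cite{HQS2}. We only change the test function so that the inequality closes by itself.

\subsection{Conventions and organization}

Functions are real. The physical variables are $(y,t)$, the similarity variables
are $(x,\tau)$, and primes on functions of $x$ denote $x$ derivatives. In
Sections~\ref{sec:linear} and \ref{sec:selection}, constants depend only on $a$,
the profile, and the fixed choice of norm.

Section~\ref{sec:conventions} sets up the rescaled equation.
Section~\ref{sec:linear} proves the linear and bilinear estimates, and
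Section~\ref{sec:selection} selects the data. Theorem~\ref{thm:inverse} is proved
in Section~\ref{sec:inverse}, which depends only on Section~\ref{sec:local}.

\section{Periodic conventions and similarity variables}\label{sec:conventions}

We recall the standard local theory, list the properties of the profile that
will be used, and rescale the equation.

\subsection{Velocity and local solutions}\label{sec:local}

The transforms $H_\R$ and $H_\T$ are principal-value convolutions with
$1/(\pi x)$ and $\cot(x/2)/(2\pi)$. If $H$ is either one and $f$ is odd, then
$U_f(x)=\int_0^xHf$ is odd. On $\T$ it is periodic, and so vanishes at $\pm\pi$.
Integration of the kernels gives, on $\R$ and on $\T$ respectively,
\begin{equation}\label{eq:kernel}
\begin{aligned}
 U_f(x)&=-\frac1\pi\int_0^\infty f(s)\log\left|\frac{x+s}{x-s}\right|\dd s,\\
 U_f(x)&=-\frac1\pi\int_0^\pi f(s)
        \log\left|\frac{\sin((x+s)/2)}{\sin((x-s)/2)}\right|\dd s .
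\end{aligned}
\end{equation}
The logarithms are positive when $x$ and $s$ lie in the interval of integration.

\begin{proposition}[Local theory]\label{prop:local}
A smooth odd datum generates a unique maximal smooth odd solution of
\eqref{eq:pde} on $[0,T_*)$. If $T_*<\infty$, then
$\limsup_{t\uparrow T_*}\|\omega(t)\|_\infty=\infty$. For $t_1<T_*$, nearby smooth
data have solutions on $[0,t_1]$, and these depend continuously on the data in
the $C^\infty$ topology.
\end{proposition}

\begin{proof}
A unique $H^1$ solution exists for a time depending only on $a$ and the $H^1$ norm
of the datum \cite{OSW}. The rest is the classical energy method, as in
\cite{BKM}. For integers $s\ge1$ one has
\begin{gather*}
 \tfrac{\mathrm d}{\mathrm dt}\|\omega\|_{H^s}
 \le C_s(\|\omega\|_\infty+\|H_\T\omega\|_\infty)\|\omega\|_{H^s},\\
 \|H_\T\omega\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|\omega\|_{H^1}).
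\end{gather*}
Thus all Sobolev norms remain finite while $\omega$ is bounded. The difference
$g$ between $\omega$ and another solution satisfies
$\frac{\mathrm d}{\mathrm dt}\|g\|_{H^1}\le
C(\|\omega\|_{H^2}+\|g\|_{H^1})\|g\|_{H^1}$. Interpolation with the higher norms
gives the last assertion.
\end{proof}

The flow $\eta_t=au(\eta,t)$, $\eta(\theta,0)=\theta$, is odd and fixes $0$ and
$\pm\pi$. Since $\partial_t\log\eta_\theta=au_y(\eta,t)$,
\begin{equation}\label{eq:flow}
 \omega(\eta(\theta,t),t)=\omega_0(\theta)\,\eta_\theta(\theta,t)^{1/a}.
\end{equation}
In particular the flow carries the sign and the support of $\omega$.

\subsection{Profile assumptions}

\begin{assumption}\label{ass:profile}
One of the following holds:
\begin{enumerate}
\item[(F)] $I=\R$, $H=H_\R$, $0<\gamma<1$, and $W\in L^1(\R)\cap L^\infty(\R)$;
\item[(P)] $I=(-\pi,\pi)$, $H=H_\T$, $\gamma=0$, and $W\in C^1(\T)$.
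\end{enumerate}
The function $W$ is odd, smooth in $I$, and negative on
$I_+=I\cap(0,\infty)$. Moreover $W'(0)<0$, and in $I$
\begin{equation}\label{eq:profile}
 BW'=QW,\qquad\text{where}\quad V=U_W,\quad B=\gamma x+aV,\quad Q=V'-1 .
\end{equation}
\end{assumption}

The profiles of \cite{HQS1} are odd, smooth in the interior of their domain,
negative on its positive half, and equal to $-x+x^3+O(x^5)$ at the origin.
The finite-period ones are $C^1$ on their circle. The focusing ones have
$\gamma<1$ and are $O(|x|^{-1/\gamma})$ at infinity. See
\cite[Theorem~1.2 and Section~5]{HQS1}. Hence \eqref{eq:W} satisfies
Assumption~\ref{ass:profile}.

\subsection{The rescaled equation}

Put $\tau=-\log(1-t)$ and $\lambda=\lambda_0e^{-\gamma\tau}$, with $\lambda_0=1$
in case (P) and $0<\lambda_0\le1$ in case (F). Define
\[
 \Omega(x,\tau)=(1-t)\,\omega(\lambda x,t)\qquad(|\lambda x|\le\pi).
\]
In case (P) we regard $\Omega$ as periodic, and we let $[0,\tau_{\max})$ be the
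set of $\tau$ for which $t<T_*$. In case (F) we take $\omega_0$ supported in
$[-1,1]$ and extend $\Omega$ to $\R$ by zero. There we let $[0,\tau_{\max})$ be
the maximal interval on which $t<T_*$ and $\eta(1,t)<\pi/2$.

Fix an odd $E\in C_c^\infty(\R)$ that equals $\cot(s/2)/(2\pi)-1/(\pi s)$ for
$|s|\le\pi$. In case (F), the restriction of $\omega$ to $[-\pi,\pi]$ is supported
in $(-\pi/2,\pi/2)$, and on that interval $H_\T\omega=H_\R\omega+E*\omega$.
Therefore, in both cases and for $\tau<\tau_{\max}$,
\begin{equation}\label{eq:rescaled}
 \Omega_\tau+\gamma x\Omega'+\Omega=\cN(U_\Omega+Y,\Omega),
 \qquad \cN(v,f):=v'f-avf' .
\end{equation}
Here $Y=0$ in case (P), while in case (F)
\[
 Y(x)=\int_0^xE_\lambda*\Omega,\qquad E_\lambda(x)=\lambda E(\lambda x).
\]
Subtracting \eqref{eq:profile}, we find that $h=\Omega-W$ solves
\begin{equation}\label{eq:h}
\begin{gathered}
 h_\tau=\cL h+\mathcal F,\qquad \cL h=-Bh'+Qh+\cN(U_h,W),\\
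 \mathcal F=\cN(U_h+Y,h)+\cN(Y,W).
\end{gathered}
\end{equation}

\section{The linearized operator}\label{sec:linear}

We first read off the regularity of the profile and choose a weight that damps
the top derivative. We then split the spectrum of $\cL$ and estimate $\cN$.
Throughout, $\sigma(x)=x$ in case (F) and $\sigma(x)=\sin x$ in case (P).

\subsection{Profile coefficients and the weight}

\begin{lemma}[Profile bounds]\label{lem:profile}
The field $B$ is smooth in $I$, $B'(0)=Q(0)>0$, and $\inf_IB/\sigma>0$.
In case \textup{(F)}, $W\in H^j(\R)$ for every $j$. In case \textup{(P)},
\[
 \kappa:=-V'(\pi)>0,\qquad p:=\frac{1+\kappa}{a\kappa}>1,\qquad
 W'(\pi)=0,\qquad V''\in L^2(\T),
\]
and $|W''|\le C(|V''|+d^{p-2})$ near $\pm\pi$, where $d=\pi-|x|$.
\end{lemma}

\begin{proof}
The Hilbert transform preserves local smoothness, so $V$ is smooth in $I$.
Dividing \eqref{eq:profile} by $x$ and letting $x\to0$ gives $B'(0)=Q(0)$, that is,
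$(1-a)V'(0)=1+\gamma$. Hence $B'(0)>0$. By \eqref{eq:kernel}, $V>0$ on $I_+$.

In case (F) this gives $B/x\ge\gamma$. From $V/x=\int_0^1V'(sx)\dd s$ and
Minkowski's inequality, $\|V/x\|_{H^j}\le2\|W\|_{H^j}$. Now
\[
 xW'=\frac{(HW-1)W}{\gamma+aV/x}.
\]
If $W\in H^j$, the right side is in $H^j$. For $j=0$ this uses $W\in L^\infty$,
and for $j\ge1$ the algebra property. Since $W$ is smooth near zero, we get
$W\in H^{j+1}$. Induction from $W\in L^2$ proves the claim.

In case (P), $V'(\pi)=\pi^{-1}\int_0^\pi W(s)\tan(s/2)\dd s<0$. Thus $B/\sigma$
has positive limits at both ends of $I_+$. Also $V''=HW'\in L^2$, so
$V'\in C^{1/2}$. As $x\uparrow\pi$,
\[
 B=a\kappa d\,(1+O(d^{1/2})),\qquad \frac{W'}W=\frac QB=-\frac pd+O(d^{-1/2}).
\]
Integration gives $|W|\le Cd^p$ and $|W'|\le Cd^{p-1}$. The last bound follows from
$BW''=V''W+(Q-B')W'$.
\end{proof}

We choose an order $k$ and a weight $w$ as follows:
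\begin{align*}
 \text{(F)}\quad&k\ge2\text{ arbitrary},&w&=e^{N\varphi},&\varphi&=(1+x^2)^{-1};\\
 \text{(P)}\quad&k=2,&w&=|\cos(x/2)|^{2\beta}e^{N\varphi},&\varphi&=\cos x .
\end{align*}
In case (P) the exponent is fixed with $\max\{0,\tfrac32-p\}<\beta<\tfrac12$,
which is possible because $p>1$. In both cases $|\sigma w'|\le Cw$.

\begin{lemma}[Damping]\label{lem:damping}
There are $N>0$ and $\delta\in(0,1/4)$ such that
\[
 G:=Q-\bigl(k-\tfrac12\bigr)B'+\frac{Bw'}{2w}\le-2\delta\quad\text{on }I .
\]
\end{lemma}

\begin{proof}
Write $G=G_0+\frac N2B\varphi'$, with $G_0$ independent of $N$. The function $G_0$
is even and continuous, and $G_0(0)=(\frac32-k)B'(0)<0$. At the other end of $I_+$
its limit is $-1-(k-\frac12)\gamma<0$ in case (F). In case (P) we have
$Q(\pi)=-a\kappa p$ and $B'(\pi)=-a\kappa$, so the limit is
$a\kappa(\frac32-p-\beta)<0$. Since $B\varphi'<0$ on $I_+$, a large $N$ handles the
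remaining compact interval.
\end{proof}

\subsection{The spaces}

Let $\|f\|_w^2=\int_If^2w$. Let $Z$ be the space of functions on $\R$ in case (F),
or on $\T$ in case (P), for which
\[
 \|g\|_Z=\|g\|_\infty+\sum_{j=1}^k\|g^{(j)}\|_w<\infty .
\]
Derivatives are distributional. Let $X$ consist of the odd $f\in Z\cap L^2(I)$,
subject to $f'(\pi)=0$ in case (P), with norm
\[
 \|f\|^2=\langle f,f\rangle=\|f\|_{L^2(I)}^2+\|f^{(k)}\|_w^2 .
\]
In case (F) this is the odd part of $H^k(\R)$. Let $\cD$ be the space of odd
functions in $C_c^\infty(I)$. We call $v$ a \emph{velocity} if it is odd, periodic
in case (P), and $v'\in Z$.

\begin{lemma}[Calculus]\label{lem:calculus}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ is a Banach algebra, and $\|g^{(j)}\|_\infty\le C\|g\|_Z$ for $j<k$.
If $g\in Z$ and $\inf|g|>0$, then $1/g\in Z$.
\item $X$ is a Hilbert space in which $\cD$ is dense. For $f\in X$ and even $g\in Z$,
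\[
 \|f\|_Z+\|Hf\|_Z\le C\|f\|,\qquad \|gf\|\le C\|g\|_Z\|f\| .
\]
\item $W\in X$, $Q\in Z$, and $B$ is a velocity.
\item If $v$ is a velocity, then $m_v:=v/B$ is even and $\|m_v\|_Z\le C\|v'\|_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (F) the weight is bounded above and below, and (i) and (ii) are standard.
In case (P) we have $1/w\in L^1$, so $\|g'\|_\infty\le\|g''\|_{L^1}\le C\|g''\|_w$.
With Leibniz' rule this gives (i), completeness, and the bounds on $f$ and $gf$.
The weight is comparable to $d^{2\beta}$ with $0<2\beta<1$, so it is a Muckenhoupt
$A_2$ weight and $H_\T$ is bounded on $L^2(w)$ \cite{HMW}. This bounds $Hf$.
For density, an element of $X$ is given on $[0,\pi]$ by
$f(x)=\int_x^\pi(s-x)f''(s)\dd s$, where $\int_0^\pi sf''(s)\dd s=0$.
Approximate $f''$ in $L^2(w)$ by functions in $C_c^\infty(0,\pi)$ with the same
constraint. The corresponding $f$ are linear near $0$ and vanish near $\pi$, so
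they belong to $\cD$.

Lemma~\ref{lem:profile} gives $W\in X$, because $\beta+p-2>-1/2$ in case (P).
Then $V'=HW\in Z$, which proves (iii).

For (iv), a velocity vanishes at each zero $x_0$ of $\sigma$, so
\[
 \frac{v(x)}{x-x_0}=\int_0^1v'(x_0+s(x-x_0))\dd s .
\]
Use this on $\R$ in case (F), and on the arcs $|x-x_0|\le2\pi/3$,
$x_0\in\{0,\pi\}$, in case (P). On each of these sets $w$ is comparable to
$|x-x_0|^{2\beta_0}$ with $\beta_0\in\{0,\beta\}$. For $1\le j\le k$, Minkowski's
inequality bounds the weighted norm of the $j$th derivative by
$C\int_0^1s^{j-1/2-\beta_0}\dd s\,\|v^{(j+1)}\|_w$. Hence
$\|v/\sigma\|_Z\le C\|v'\|_Z$. In particular $B/\sigma\in Z$. It is bounded below,
so $\sigma/B\in Z$, and (iv) follows.
\end{proof}

For a velocity $v$ and $f\in\cD$, Leibniz' rule and integration by parts give
\begin{equation}\label{eq:transport}
\begin{aligned}
 -\langle vf',f\rangle={}&\frac12\int v'f^2
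 +\int\Bigl(\frac{vw'}{2w}-\bigl(k-\tfrac12\bigr)v'\Bigr)(f^{(k)})^2w\\
 &-\sum_{j=2}^k\binom kj\int v^{(j)}f^{(k+1-j)}f^{(k)}w .
\end{aligned}
\end{equation}
The functions $v/\sigma,v',\dots,v^{(k)}$ are bounded by $C\|v'\|_Z$, and
$|\sigma w'|\le Cw$. Therefore
\begin{equation}\label{eq:transport-bound}
 |\langle vf',f\rangle|\le C\|v'\|_Z\|f\|^2 .
\end{equation}

\subsection{The generator and its spectral splitting}

The flow $\Phi_\tau$ of the Lipschitz field $B$ consists of odd smooth
diffeomorphisms of $I$. Thus $f\mapsto f\circ\Phi_{-\tau}$ preserves $\cD$. By
\eqref{eq:transport-bound} with $v=B$, it extends to a strongly continuous group on
$X$. The generator is $\cT=-B\partial_x$, and $\cD$ is a core because it is dense
and invariant. Equation \eqref{eq:profile} gives
$W\circ\Phi_{-\tau}-W=-\int_0^\tau(QW)\circ\Phi_{-s}\dd s$, so $W\in D(\cT)$.

Write $m[f]=U_f/B$. Using \eqref{eq:profile} again,
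\[
 \cL=\cT+\cA,\qquad \cA f=Qf+W\,Hf-aQW\,m[f].
\]
By Lemma~\ref{lem:calculus}, $\cA$ is bounded on $X$. Hence $\cL$ generates a
strongly continuous semigroup, with domain $D(\cL)=D(\cT)$ and core $\cD$.

\begin{proposition}[Dissipativity modulo a compact form]\label{prop:dissipative}
There is a compact operator $K$ on $X$ such that
\[
 \langle\cL f,f\rangle\le-2\delta\|f\|^2+\langle Kf,f\rangle,\qquad f\in D(\cL).
\]
\end{proposition}

\begin{proof}
It suffices to take $f\in\cD$. Call a linear map \emph{lower order} if it is a
finite sum of maps $f\mapsto cg$, where $c\in L^2(w)$ is fixed and $g$ is a
derivative of order less than $k$ of $f$, $Hf$, or $m[f]$. Such a map is compact
from $X$ to $L^2(w)$. Indeed, if $f_n\rightharpoonup0$ in $X$, then the
corresponding $g_n$ tend to zero pointwise and boundedly by
Lemma~\ref{lem:calculus}, and dominated convergence applies. For the same reason,
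\[
 K_0f=(1+\tfrac a2)V'f+W\,Hf-aQW\,m[f]
\]
is compact from $X$ to $L^2(I)$.

In the Leibniz expansion of $(\cA f)^{(k)}$, every term with a derivative on $Q$,
$W$, or $QW$ is lower order. So is $QW\,m[f]^{(k)}$, because $QW=W'B$ and
$k$ derivatives of $Bm[f]=U_f$ give
\[
 QW\,m[f]^{(k)}=W'\Bigl((Hf)^{(k-1)}-\sum_{j=1}^k\binom kjB^{(j)}m[f]^{(k-j)}\Bigr).
\]
The terms $B^{(j)}f^{(k+1-j)}$, $2\le j\le k$, in \eqref{eq:transport} are lower
order too. Since $Q+\frac12B'=-1+\frac\gamma2+(1+\frac a2)V'$, we obtain
\begin{align*}
 \langle\cL f,f\rangle={}&-\bigl(1-\tfrac\gamma2\bigr)\int f^2+\int G\,(f^{(k)})^2w\\
 &+\int(K_0f)f+\int(K_1f)f^{(k)}w+\int wW\,f^{(k)}Hf^{(k)},
\end{align*}
with $K_1$ lower order. The first line is at most $-2\delta\|f\|^2$, and the next
two terms are compact forms.

For the last term put $\Gamma=wW$, and let $\mathsf h$ be the kernel of $H$.
As $\mathsf h$ is odd, this term is the quadratic form, evaluated at
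$\sqrt w\,f^{(k)}\in L^2(I)$, of the kernel
\[
 \frac{(\Gamma(x)-\Gamma(s))\,\mathsf h(x-s)}{2\sqrt{w(x)w(s)}} .
\]
This kernel is square integrable on $I\times I$. In case (F) the reason is that
$\Gamma\in H^1(\R)\subset\dot H^{1/2}(\R)$. In case (P), $\Gamma$ is Lipschitz on
$\T$ because $|w'W|\le Cw|W/\sigma|\le C$. The numerator is therefore bounded, and
$1/w\in L^1$. So the last form is compact as well.
\end{proof}

Fix a real $\Lambda$ in the resolvent set of $\cL$, and put $R=(\Lambda-\cL)^{-1}$.

\begin{proposition}[Spectral splitting]\label{prop:splitting}
There are a finite-rank projection $P$ commuting with $R$ and $e^{\tau\cL}$, an
inner product $(\cdot,\cdot)_u$ on $X_u=PX\subset D(\cL)$, and $\mu>0$, such that
\begin{align}
 \langle\cL f,f\rangle&\le-\delta\|f\|^2+C\|Rf\|^2&&(f\in D(\cL)),\label{eq:weak}\\
 \|e^{\tau\cL}(1-P)\|&\le Ce^{-2\mu\tau}&&(\tau\ge0),\label{eq:stable}\\
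 (\cL z,z)_u&\ge-\tfrac\mu2|z|_u^2&&(z\in X_u).\label{eq:unstable}
\end{align}
We may assume $4\mu\le\delta$ and, in case \textup{(F)}, $4\mu\le\gamma$.
\end{proposition}

\begin{proof}
We have $\langle Kf,f\rangle\le\delta\|f\|^2+C\|Rf\|^2$ for some $C$. Otherwise there
would be unit vectors $f_n$ with $Rf_n\to0$ and $\langle Kf_n,f_n\rangle\ge\delta$.
Since $R$ is injective, $f_n\rightharpoonup0$, contradicting the compactness of $K$.
This proves \eqref{eq:weak}.

By Proposition~\ref{prop:dissipative}, the semigroup of $\cL-K$ has norm at most
$e^{-2\delta\tau}$. We use the following theorem on quasi-compact semigroups
\cite[Proposition~IV.2.12 and Section~V.3]{EN}. Suppose that a generator differs by
a compact operator from the generator of an exponentially decaying semigroup. Then
its spectrum in $\{\operatorname{Re}\ge0\}$ consists of finitely many eigenvalues of
finite algebraic multiplicity, and its semigroup decays exponentially on the kernel
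of their spectral projection.

Let $P$ be this projection for the complexification of $\cL$. It is real, since these
eigenvalues form a set invariant under conjugation. Then \eqref{eq:stable} holds for
all small $\mu$. Finally, the norm
$|z|_u^2=\int_0^\infty\|e^{-s(\cL+\mu/2)}z\|^2\dd s$ on $X_u$ satisfies
$2((\cL+\frac\mu2)z,z)_u=\|z\|^2$, which gives \eqref{eq:unstable}.
\end{proof}

\subsection{The bilinear term}

\begin{lemma}[No loss of derivatives]\label{lem:bilinear}
Let $v$ be a velocity that is smooth in $I$, and let $f\in D(\cL)$. Then
\begin{gather*}
 \|\cN(v,W)\|\le C\|v'\|_Z,\qquad
 |\langle\cN(v,f),f\rangle|\le C\|v'\|_Z\|f\|^2,\\
 \|R\,\cN(v,f)\|\le C\|v'\|_Z\|f\| .
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from $\cN(v,W)=v'W-am_vQW$ and Lemma~\ref{lem:calculus}.
The map $f\mapsto\cN(v,f)=v'f+am_v\cT f$ is continuous in the graph norm, so for the
other two we may take $f\in\cD$. The second bound is then
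\eqref{eq:transport-bound} together with $\|v'f\|\le C\|v'\|_Z\|f\|$.
For the third, $m_vf\in\cD$ and
\[
 vf'=-\cT(m_vf)-(v'-B'm_v)f .
\]
The operator $R\cT=\Lambda R-1-R\cA$ is bounded on $X$, and
Lemma~\ref{lem:calculus} bounds $m_vf$ and $(v'-B'm_v)f$ by $C\|v'\|_Z\|f\|$.
\end{proof}

\section{Blowup by finite-dimensional selection}\label{sec:selection}

Any compactly supported smooth approximation of $W$ can be corrected in finitely
many fixed directions so that its solution converges to $W$. We show first that the
modes in $X_u$ control the whole perturbation, and then choose their initial values.

\begin{theorem}[Selection of smooth data]\label{thm:selection}
Let Assumption~\ref{ass:profile} hold. There are $r_0,C>0$ and a finite-dimensional
subspace of $\cD$ with the following property. Let $0<r\le r_0$, and let
$\Omega_\flat\in\cD$ satisfy $\|\Omega_\flat-W\|\le r$. In case \textup{(F)}, let
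$\lambda_0$ be sufficiently small. Then, for some $\psi$ in this subspace, the
solution of \eqref{eq:pde} with
$\omega_0(y)=(\Omega_\flat+\psi)(y/\lambda_0)$ on $[-\pi,\pi]$ has
$\tau_{\max}=\infty$ and
\[
 \|\Omega(\tau)-W\|\le Cre^{-\mu\tau}\qquad(\tau\ge0).
\]
\end{theorem}

Such functions $\Omega_\flat$ exist for every $r$, since $\cD$ is dense in $X$.

\begin{proof}
\emph{Step 1: the data.}
The map $PR\colon X\to X_u$ is onto and $\cD$ is dense, so $PR\cD=X_u$.
Fix a linear map $J\colon X_u\to\cD$ with $PRJ=1$. Its range is the subspace in the
statement. For $\xi\in X_u$ with $|\xi|_u\le r$, take
\[
 \psi=J\bigl(\xi-PR(\Omega_\flat-W)\bigr).
\]
Then $PRh(0)=\xi$ and $\|h(0)\|\le C_0r$. These data have a common compact support.
In case (F), choose $\lambda_0\le r^4$ so small that every $\omega_0$ is supported in
$[-1,1]$. No constant below depends on $r$, $\Omega_\flat$, $\lambda_0$, or $\xi$.

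By \eqref{eq:flow}, $\Omega(\tau)\in\cD$ for $\tau<\tau_{\max}$. Hence
$h(\tau)\in D(\cL)$, $h$ is $C^1$ with values in $X$, and \eqref{eq:h} holds in $X$.
By Proposition~\ref{prop:local}, the set of $(\xi,\tau)$ with $\tau<\tau_{\max}(\xi)$
is relatively open, and $h$ is continuous on it. Put
\[
 z(\tau)=e^{\mu\tau}PRh(\tau),\qquad M(\tau)=\sup_{s\le\tau}e^{\mu s}\|h(s)\| .
\]

\emph{Step 2: the forcing.}
Let $\varepsilon=\lambda^{1/2}$ in case (F) and $\varepsilon=0$ in case (P). In both
cases $\varepsilon\le r^2e^{-2\mu\tau}$. Since
$\|E_\lambda\|_{L^2}=C\lambda^{1/2}$ and $\|E_\lambda^{(j)}\|_{L^1}=C_j\lambda^j$,
Young's inequality gives $\|Y'\|_Z\le C\varepsilon\|\Omega\|_{L^2}$.
The velocities $Y$ and $U_h+Y$ are smooth in $I$. As long as $\|h\|\le1$,
Lemma~\ref{lem:bilinear} therefore gives
\begin{equation}\label{eq:forcing}
 \|R\mathcal F\|\le C(\|h\|^2+\varepsilon),\qquad
 \langle\mathcal F,h\rangle\le C(\|h\|^2+\varepsilon)\|h\| .
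\end{equation}

\emph{Step 3: the a priori estimate.}
We claim that there is $C_1$ such that, for small $r$ and $\tau<\tau_{\max}$,
\begin{equation}\label{eq:trap}
 |z|_u\le r\text{ on }[0,\tau]\quad\Longrightarrow\quad M(\tau)\le2C_1r .
\end{equation}
Assume the left side, and suppose for the moment that $M=M(\tau)\le1$. For $s\le\tau$
we have $\|h(s)\|^2+\varepsilon(s)\le(M^2+r^2)e^{-2\mu s}$. Apply Duhamel's formula and
\eqref{eq:stable} to the $(1-P)$ component of
\[
 (Rh)_\tau=\cL Rh+R\mathcal F .
\]
Together with \eqref{eq:forcing} and the assumed bound on $PRh$, this gives
\[
 \|Rh(s)\|\le Cre^{-\mu s}+C(M^2+r^2)\,se^{-2\mu s}\le C(r+M^2)e^{-\mu s}.
\]
By \eqref{eq:weak}, \eqref{eq:forcing}, and Young's inequality,
\begin{align*}
 \frac{\mathrm d}{\mathrm ds}\|h\|^2
 &\le-\delta\|h\|^2+C\|Rh\|^2+C(\|h\|^2+\varepsilon)^2\\
 &\le-\delta\|h\|^2+C(r+M^2)^2e^{-2\mu s}.
\end{align*}
Since $\delta\ge4\mu$, integration yields $M\le C_1(r+M^2)$, where we take
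$C_1\ge\max\{1,C_0\}$. If $4C_1^2r<1$, this excludes the value $M=2C_1r<1$.
As $M$ is continuous and $M(0)\le C_1r$, we obtain \eqref{eq:trap}.

\emph{Step 4: continuation.}
Suppose that $|z|_u\le r$ on $[0,\tau_{\max})$. We show that $\tau_{\max}=\infty$.
If not, \eqref{eq:trap} bounds $\omega$ up to the time $1-e^{-\tau_{\max}}<1$, and
Proposition~\ref{prop:local} continues the solution past that time. In case (F) we
also have
\[
 \|u(t)\|_\infty\le C\|\omega(t)\|_{L^2(\T)}\le C\lambda_0^{1/2}(1-t)^{\gamma/2-1},
\]
which is integrable on $(0,1)$. Thus $\eta(1,t)\le1+Cr^2\le3/2<\pi/2$ for small $r$.
This contradicts the definition of $\tau_{\max}$. By \eqref{eq:trap}, the theorem
is proved once we find such a $\xi$. If $X_u=\{0\}$, then $\xi=0$ will do.

\emph{Step 5: the choice of $\xi$.}
Suppose that $X_u\ne\{0\}$ and that there is no such $\xi$. Then each $\xi$ has a
first time $\tau_*(\xi)<\tau_{\max}(\xi)$ at which $|z|_u=r$. We have
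$z_\tau=(\cL+\mu)z+e^{\mu\tau}PR\mathcal F$. At $\tau=\tau_*$, the bounds
\eqref{eq:unstable}, \eqref{eq:forcing}, and \eqref{eq:trap} give
\[
 \frac12\frac{\mathrm d}{\mathrm d\tau}|z|_u^2\ge\frac\mu2r^2-Cr^3>0
\]
for small $r$. So $|z|_u<r$ before $\tau_*$ and $|z|_u>r$ just after it. These strict
inequalities persist on compact time intervals under small changes of $\xi$, and
hence $\tau_*$ is continuous. If $|\xi|_u=r$, then $\tau_*=0$ and $z(\tau_*)=\xi$.
Thus $\xi\mapsto z(\tau_*(\xi))$ retracts a closed finite-dimensional ball onto its
boundary. This contradicts Brouwer's theorem.
\end{proof}

\section{Blowup from a local inverse-vorticity moment}\label{sec:inverse}

Following \cite{HQS2}, we use the fact that the flow transports the measure
$|\omega|^{-a}\dd y$. A single moment of this measure satisfies a closed
differential inequality. Here $c$ and $C$ are positive constants depending only on
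$a$ and $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
By \eqref{eq:flow}, $\omega$ remains nonpositive on $(0,\pi)$. For $y,s\in(0,\pi)$,
the periodic logarithm in \eqref{eq:kernel} equals
\[
 \frac12\log\Bigl(1+\frac{\sin y\sin s}{\sin^2((y-s)/2)}\Bigr)
 \ge\frac14\sin y\sin s .
\]
Hence $u(y)\ge(4\pi)^{-1}\sin y\int_0^\pi|\omega(s)|\sin s\dd s\ge0$, and trajectories
in $(0,\pi)$ move to the right. Again by \eqref{eq:flow},
\[
 F(t):=\int_0^\ell(\ell-y)|\omega(y,t)|^{-a}\dd y
 =\int_0^\ell(\ell-\eta(\theta,t))_+\,|\omega_0(\theta)|^{-a}\dd\theta .
\]
Thus $0<F\le F_0$. By Tonelli's theorem, $F$ is locally absolutely continuous and
$-F'=a\int_0^\ell u|\omega|^{-a}\dd y$ almost everywhere.

Let $\nu(\cdot)$ denote the average over $(0,\ell)$ with respect to the density
$(\ell-y)\sin y$. Jensen's inequality gives
$\nu(|\omega|)\ge\nu(|\omega|^{-a})^{-1/a}$, and clearly $\nu(|\omega|^{-a})\le CF$.
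Since $1-1/a<0$,
\[
 -F'\ge c\,\nu(|\omega|^{-a})\,\nu(|\omega|)
 \ge c\,\nu(|\omega|^{-a})^{1-1/a}\ge cF^{1-1/a}.
\]
So the positive function $F^{1/a}$ has derivative at most $-c$, and
$T_*\le CF_0^{1/a}$. The vorticity is unbounded by Proposition~\ref{prop:local}.
\end{proof}

\end{document}
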